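\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\calA{{\mathcal A}}\def\calC{{\mathcal C}}\def\calD{{\mathcal D}}
\def\calE{{\mathcal E}}\def\calF{{\mathcal F}}\def\calK{{\mathcal K}}
\def\calN{{\mathcal N}}\def\calP{{\mathcal P}}\def\calS{{\mathcal S}}
\def\calU{{\mathcal U}}\def\calV{{\mathcal V}}\def\calW{{\mathcal W}}
\def\BB{{\mathbb B}}\def\MM{{\mathbb M}}\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}\def\op{{\mathrm{op}}}\def\all{{\mathrm{all}}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ess}{Ess}\DeclareMathOperator{\Hom}{Hom}
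\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A generator for the biset category]{A generator for the biset category of finite categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite category is a retract, in Webb's biset category, of the category $\calK$ with two objects and three parallel arrows. Biset functors on finite categories are therefore the modules for a single ring, the endomorphism ring of $\calK$, and the simple functors are parametrized by its simple modules, with no choice of a well order. Every simple functor is non-zero on a category with five morphisms, and five is best possible. The ring is generated by seven elements. On the other hand, the simple modules of every finitely generated algebra occur among the simple biset functors, so that classifying these functors is the same problem, in a precise sense, as classifying the simple modules of a free algebra. We also determine which quivers, other than trees, can take the place of $\calK$, and which simple functors on groups are non-zero on posets.
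\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the simple biset functors defined on finite categories. The biset category $\BB$ of finite categories was introduced by Webb \cite{Webb}, and contains the biset category of finite groups \cite{Bou1, Bou2} as a full subcategory. On groups, Bouc showed that the simple functors $S_{G,V}$ are indexed by a group $G$ and a simple module $V$ for $\Out(G)$, and every finite group is needed. The counterpart for categories is \cite[Theorem 7.11]{Webb}. It says that, once all finite categories have been placed in a well order, the simple functors correspond to pairs $(\calC,V)$ in which $V$ is a simple module for the essential algebra $\Ess^<(\calC)$. This algebra is the quotient of $\End_\BB(\calC)$ by the span of the bisets that factor through earlier categories. The parametrization depends on the order, and it leaves open which essential algebras are non-zero and what their simple modules may be. The later work known to us, such as \cite{CRRR}, is about Burnside rings and does not take up these questions.

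Our main result is that one category is enough. Let $\calK$ be the category with two objects $x,y$ and three non-identity morphisms $\alpha_1,\alpha_2,\alpha_3:x\to y$. After some preliminaries in Section 2, we prove in Section 3 that every finite category is a retract of $\calK$ in $\BB$, over any coefficient ring (Theorem~\ref{retract-theorem}).

In Section 4 we deduce that evaluation at $\calK$ is an equivalence between biset functors and modules for $\End_\BB(\calK)$ (Theorem~\ref{main-theorem}). This gives a parametrization of the simple functors that involves no order. It also shows that, if categories are ordered by their number of morphisms, every category with more than five morphisms has zero essential algebra. The number five cannot be lowered: we exhibit simple functors that vanish on all categories with at most four morphisms (Theorem~\ref{sharp-theorem}).

We call a category a generator if it can replace $\calK$ in this equivalence. In Section 5 we show that a connected quiver that is not a tree gives a generator unless its underlying graph is a cycle (Theorem~\ref{quiver-theorem}). Many posets are generators, among them the Boolean lattice on four points. It is asked after \cite[Corollary 7.3]{Webb} which simple functors on groups extend to functors that are non-zero on posets, and the answer in $\BB$ is that they all do.

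Sections 6 and 7 are about how explicit a classification one can hope for. We prove that $\End_\BB(\calK)$ is generated by seven elements (Theorem~\ref{seven-theorem}), although it has infinite rank. We then show that the simple biset functors embed in the simple modules for the free algebra on two generators, and also the other way round (Theorem~\ref{wild-theorem}). A list like Bouc's is thus out of the question, unless the simple modules of all finitely generated algebras can be listed. In Section 8 we show that it matters that all bisets are allowed: with bisets representable on one side, no finite set of categories detects all the simple functors.

Several of our methods have precedents. The construction in Section 3 is in the spirit of Neumann's embedding of a finite semigroup in a finite semigroup with two generators \cite{Neu}. The choice of $\calK$ is suggested by its familiar role as a minimal wild quiver. A linear relative of our order on categories, defined by summands of tensor products of bimodules, is studied by Jonsson \cite{Jon}. Section 4 uses a counting version of the principle that tensor functors preserve tameness \cite{Pen}, and Section 5 uses coverings in the manner of Gabriel \cite{Gab}. We leave two questions open. We do not determine all generators, even among oriented trees, and we do not know whether $\End_\BB(\calK)$ is finitely presented.

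Throughout, $R$ is a non-zero commutative ring, and categories, category sets and bisets are finite. Modules need not be finitely generated. We write $\one$ for the category with one morphism and $*$ for any biset all of whose values are a single point. Results of \cite{Webb} are numbered as in the arXiv version.

\section{Retracts and generators}

We begin by fixing notation. A $(\calC,\calD)$-biset is a functor from $\calC\times\calD^\op$ to finite sets, and it is regarded as a morphism $\calD\to\calC$. We often specify one as a functor from $\calC$ to right $\calD$-sets, or from $\calD^\op$ to left $\calC$-sets. The composite of a $(\calC,\calD)$-biset $\Omega$ and a $(\calD,\calE)$-biset $\Psi$ is
$$
(\Omega\circ\Psi)(c,e)=\Bigl(\bigsqcup_{d\in\Ob}\Omega(c,d)\times\Psi(d,e)\Bigr)\Big/\sim
$$
where $d$ runs over the objects of $\calD$, and $\sim$ is generated by $(u\beta,v)\sim(u,\beta v)$. It is enough to let $\beta$ run through a generating set of morphisms of $\calD$. A pair in the term indexed by $d$ is said to lie \textit{over} $d$. The identity biset $1_\calC$ takes the value $\Hom_\calC(c',c)$ at $(c,c')$.

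The morphisms in $\BB$ are the $R$-linear combinations of bisets, with disjoint union as sum, so that the indecomposable bisets form a basis. A \textit{summand} of a biset means a summand for disjoint union. Disjoint union of categories is the direct sum in $\BB$, the product of categories is a bilinear monoidal structure, and $\calC\mapsto\calC^\op$ is a duality \cite[Section 9.1]{Webb}. Biset functors are the $R$-linear functors from $\BB$ to $R$-modules, and they form a category $\calF$. We need two standard facts about simple functors \cite[Proposition 7.2, Theorem 7.7]{Webb}.
\begin{itemize}
\item[(S1)] Evaluation at $\calC$ is a bijection between the isomorphism types of simple functors that are non-zero on $\calC$ and those of simple $\End_\BB(\calC)$-modules.
\item[(S2)] If $S$ is simple and $S(\calC)\ne0$ then $S(\calD)=\Hom_\BB(\calC,\calD)\cdot S(\calC)$ for all $\calD$.
\end{itemize}

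\begin{definition}
We say that $\calC$ is a \textit{retract} of $\calD$ if $1_\calC$ factors through $\calD$ in $\BB$. More generally, $\calD$ \textit{dominates} $\calC$ if $1_\calC$ is a finite sum of morphisms that factor through $\calD$. A \textit{generator} is a category that dominates every finite category.
\end{definition}

Both relations are transitive. By duality, the opposite of a generator is a generator.

\begin{lemma}\label{basic-lemma}
Let $\calD$ be a non-empty category.
\begin{enumerate}
\item The category $\one$ and every full subcategory of $\calD$ are retracts of $\calD$.
\item Suppose that $1_\calC\sqcup\Theta_1\sqcup\cdots\sqcup\Theta_m$ factors through $\calD$, and that each $\Theta_i$ factors through a category dominated by $\calD$. Then $\calD$ dominates $\calC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any object $d$ the composite $*\circ\Hom_\calD(d,-)$ is a single point. If $\calC$ is a full subcategory, restricting $1_\calD$ to $\calC$ on the left and on the right gives two bisets whose composite is the restriction of $1_\calD\circ1_\calD=1_\calD$ on both sides. This is $1_\calC$.

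(2) Each $\Theta_i$ is a sum of morphisms that factor through $\calD$, and we subtract these.
\end{proof}

\begin{proposition}\label{generator-criterion}
The following are equivalent for a category $\calU$.
\begin{enumerate}
\item $\calU$ is a generator.
\item Evaluation at $\calU$ is an equivalence from $\calF$ to the category of $\End_\BB(\calU)$-modules.
\item Every simple biset functor is non-zero on $\calU$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) implies (2). For a module $V$ put $L_V=\Hom_\BB(\calU,-)\otimes_{\End_\BB(\calU)}V$, so that $L_V(\calU)\cong V$. If $F$ is a biset functor, the kernel and cokernel of the natural map $L_{F(\calU)}\to F$ vanish on $\calU$. They therefore vanish on every category dominated by $\calU$, and the map is an isomorphism.

It is clear that (2) implies (3).

(3) implies (1). Suppose that $\calU$ does not dominate $\calC$. The quotient of $\Hom_\BB(\calC,-)$ by the sums of morphisms that factor through $\calU$ is a functor that vanishes on $\calU$. It is generated by the image of $1_\calC$, which is not zero, so it has a simple quotient by Zorn's lemma.
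\end{proof}

\section{Three parallel arrows}

We show in two steps that every category is a retract of $\calK$. The first step replaces a category by a monoid, regarded as a category with one object.

\begin{lemma}\label{monoid-lemma}
Every finite category $\calC$ is a retract of a finite monoid.
\end{lemma}

\begin{proof}
Let $M$ consist of the morphisms of $\calC$ together with a new zero $0$ and a new identity $1$. The product of two morphisms is their composite if this is defined, and is $0$ otherwise. Write $e_c\in M$ for the identity morphism of the object $c$. Multiplication in $M$ makes $\Omega:c\mapsto e_cM$ a $(\calC,M)$-biset and $\Psi:c\mapsto Me_c$ an $(M,\calC)$-biset.

Every pair $(u,v)\in e_cM\times Me_{c'}$ is equivalent to $(e_c,uv)$, so multiplication gives a bijection
$$
(\Omega\circ\Psi)(c,c')\cong e_cMe_{c'}=\Hom_\calC(c',c)\sqcup\{0\}.
$$
The action of $\calC$ on either side respects this partition. Thus $\Omega\circ\Psi\cong1_\calC\sqcup*$. We also have $\Omega\circ*\cong*$, because $(u,*)\sim(e_c,*)$ for all $u\in e_cM$. It follows that $\Omega\circ(\Psi-*)=1_\calC$.
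\end{proof}

In the second step we store the elements of the monoid around a circle. One arrow of $\calK$ turns the circle, and another reads off an element.

\begin{proposition}\label{circle-proposition}
For every finite monoid $M$ there are an $(M,\calK)$-biset $\Omega$ and a $(\calK,M)$-biset $\Psi$ with $\Omega\circ\Psi\cong1_M$. They may be chosen so that $\alpha_1$ acts bijectively on both.
\end{proposition}

\begin{proof}
List the elements of $M$ as $m_i$ with $i\in\ZZ/n\ZZ$, taking $m_0=1$. Let $P=\ZZ/n\ZZ\times M$ as a right $M$-set and $P'=M\times\ZZ/n\ZZ$ as a left $M$-set. We define operators $s,t$, acting on the left of $P$ and on the right of $P'$, by
$$
\begin{aligned}
s(i,m)&=(i+1,m),\qquad& t(i,m)&=(0,m_im),\\
(m,j)s&=(m,j+1),& (m,j)t&=(mm_j,0).
\end{aligned}
$$
These commute with the actions of $M$. Put $\Psi(x)=\Psi(y)=P$ and $\Omega(x)=\Omega(y)=P'$, and let $\alpha_1,\alpha_2,\alpha_3$ act as $1,s,t$. The relation coming from $\alpha_1$ identifies the pairs over $x$ with those over $y$. Hence $\Omega\circ\Psi$ is the quotient of $P'\times P$ by the relations $(us,v)\sim(u,sv)$ and $(ut,v)\sim(u,tv)$.

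Consider the pairing $P'\times P\to M$ given by
$$
\langle(m,j),(i,m')\rangle=m\,m_{i+j}\,m'.
$$
For $u=(m,j)$ and $v=(i,m')$ we have
$$
\langle us,v\rangle=mm_{i+j+1}m'=\langle u,sv\rangle,\qquad
\langle ut,v\rangle=mm_jm_im'=\langle u,tv\rangle,
$$
so we obtain a surjective map of bisets $\Omega\circ\Psi\to1_M$.

To see that it is injective, write $[m,m']$ for the class of $((m,0),(0,m'))$. Both $s$ and $t$ may be moved across the comma, and $t$ fixes $(m,0)$ and $(0,m')$. We may therefore apply $t$ to either entry of
$$
((m,i),(0,m'))\sim((m,0),(i,m'))
$$
where that entry has index $i$, and we find that the class of these pairs is equal both to $[mm_i,m']$ and to $[m,m_im']$. Since $m_i$ is an arbitrary element of $M$, we get $[m,m']=[1,mm']$ for all $m,m'$. Finally, any pair $(u,v)=((m,j),(i,m'))$ is equivalent to $((m,0),(i+j,m'))$, so its class is $[m,m_{i+j}m']=[1,\langle u,v\rangle]$.
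\end{proof}

Putting the two steps together we have proved the following.

\begin{theorem}\label{retract-theorem}
Over any coefficient ring $R$, every finite category is a retract of $\calK$ in $\BB$.
\end{theorem}

\begin{example}
The subtraction in Lemma~\ref{monoid-lemma} cannot be avoided, even if $\calK$ is replaced by a larger category $\calU$. Suppose that the identity of the discrete category with $n$ objects is a composite of two actual bisets through $\calU$. These consist of right $\calU$-sets $\Omega_i$ and left $\calU$-sets $\Psi_j$, with $\Omega_i\circ\Psi_j$ non-empty precisely when $i=j$. For each $i$ there is an object on which both $\Omega_i$ and $\Psi_i$ are non-empty, and these objects are distinct. Thus $\calU$ has at least $n$ objects. The theorem has no analogue in the bicategory of distributors.
\end{example}

\begin{example}\label{monoid-example}
There is also a generator with five morphisms and only one object. It is the commutative monoid $\calN=\{1,a_1,a_2,a_3,0\}$ in which $a_ia_j=0$ for all $i,j$. Given $M$, take $\Omega$ and $\Psi$ as in Proposition~\ref{circle-proposition}. Let $\calN$ act on $\Omega'=\Omega(y)\sqcup\Omega(x)\sqcup*$ and on $\Psi'=\Psi(x)\sqcup\Psi(y)\sqcup*$, where $a_i$ acts as $\alpha_i$ on the first term, and all other actions of $a_i$ and $0$ have value $*$.

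In $\Omega'\circ\Psi'$ the pairs in $\Omega(x)\times\Psi(x)$ and $\Omega(y)\times\Psi(y)$ give $\Omega\circ\Psi$. The pairs with an entry $*$ form one class, and this class absorbs $\Omega(x)\times\Psi(y)$ because $\alpha_1$ is bijective. The remaining pairs take part in no relation. Therefore
$$
\Omega'\circ\Psi'\cong1_M\sqcup*\sqcup(\Omega(y)\times\Psi(x)).
$$
The last two terms factor through $\one$, so $\calN$ dominates $M$ by Lemma~\ref{basic-lemma}, and it is a generator by Lemma~\ref{monoid-lemma}.
\end{example}

\section{Parametrizing the simple functors}

\subsection{Biset functors as modules for one ring}

We write $E=\End_\BB(\calK)$. This is the $R$-algebra whose basis is the set of isomorphism types of indecomposable $(\calK,\calK)$-bisets.

\begin{theorem}\label{main-theorem}
Let $R$ be any non-zero commutative ring.
\begin{enumerate}
\item Evaluation at $\calK$ is an equivalence from the category of biset functors on all finite categories to the category of $E$-modules.
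\item The map $S\mapsto S(\calK)$ is a bijection from the isomorphism types of simple biset functors to those of simple $E$-modules.
\item For any well order on finite categories, $\Ess^<(\calC)=0$ whenever $\calK<\calC$. If the order refines the comparison by number of morphisms, then $\Ess^<(\calC)\ne0$ only for categories with at most five morphisms.
\item If $R$ is a field and $F$ is a non-zero biset functor, then $F(\calK)$ has infinite dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{retract-theorem} and Proposition~\ref{generator-criterion}. Part (3) holds because $1_\calC$ is a linear combination of bisets that factor through $\calK$. For (4), the disjoint union of two copies of $\calK$ is a retract of $\calK$. Thus $F(\calK)\oplus F(\calK)$ embeds in $F(\calK)$, which is not zero by (1).
\end{proof}

\subsection{Five morphisms are needed}

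To show that smaller categories miss some simple functor we count linear representations. The field used for this has nothing to do with $R$.

\begin{definition}
A finite dimensional algebra over a finite field has \textit{at most exponential growth} if there is a constant $c$ so that, for all $d\ge1$, it has at most $c^d$ isomorphism types of modules of dimension $\le d$.
\end{definition}

It is enough to have such a bound for the indecomposable modules of dimension $d$, because $d$ can be written as an ordered sum of positive integers in only $2^{d-1}$ ways. Semisimple algebras clearly satisfy the condition.

Recall that a \textit{string algebra} is a quotient of a path algebra by paths of length at least 2, subject to two conditions. At most two arrows start, and at most two end, at each vertex; and each arrow extends in at most one way on each side to a non-zero path of length 2. Over any field $k$, every finite dimensional indecomposable module for a string algebra is a string module or a band module (see \cite{BR} and \cite[Theorem 1.2]{CB}). In dimension $d$ such a module is specified by a vertex and a word of length at most $d$ in the arrows and their inverses, together, for a band module, with an indecomposable $k[T,T^{-1}]$-module of dimension at most $d$. The latter is determined by its characteristic polynomial. It follows that string algebras over finite fields have at most exponential growth.

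\begin{lemma}\label{small-lemma}
If $\calD$ has at most four morphisms, there is a finite field $k$ of characteristic $3$ for which the category algebra $k\calD$ is semisimple or a string algebra.
\end{lemma}

\begin{proof}
Choose $k$ to be a finite splitting field of characteristic 3, and suppose that the radical $J$ of $k\calD$ is not zero. Then $k\calD/J$ has dimension at most 3, so it is a product of copies of $k$. Hence $k\calD\cong kQ/I$ for an admissible ideal $I$ and a quiver $Q$ with $\dim J/J^2$ arrows.

If $\dim J=3$ then $k\calD$ is local of dimension 4. This makes $\calD$ a monoid whose only idempotent is 1, hence a group of order 4, contrary to Maschke's theorem. So $\dim J\le2$. Either $Q$ has one arrow, or it has two arrows and $J^2=0$. In both cases $I$ is generated by paths and the conditions for a string algebra hold.
\end{proof}

Recall that Bouc's simple functor $S_{G,V}$ takes the value $V$ on the group $G$ and vanishes on smaller groups. By (S1) it extends uniquely to a simple functor on $\BB$.

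\begin{theorem}\label{sharp-theorem}
Let $R$ be a field, let $G=C_3\times C_3\times C_3$, and let $V$ be any simple $R\Out(G)$-module. If $k\calD$ has at most exponential growth for some finite field $k$ of characteristic $3$, then $S_{G,V}(\calD)=0$. In particular, $S_{G,V}$ vanishes on every category with at most four morphisms.
\end{theorem}

\begin{proof}
Suppose that $S_{G,V}(\calD)\ne0$. Using (S2) twice, we find a $(G,\calD)$-biset $\Omega$ and a $(\calD,G)$-biset $\Psi$ for which $\Omega\circ\Psi$ is not zero on $V$. An indecomposable $(G,G)$-biset either comes from an automorphism of $G$ or factors through a smaller group \cite[Lemma 2.3.26, Proposition 4.3.2]{Bou2}, and those of the second kind are zero on $V$. Some summand of $\Omega\circ\Psi$ therefore comes from an automorphism. After composing $\Omega$ with the inverse automorphism we may assume that $1_G$ is a summand.

Linearization turns composition of bisets into tensor product \cite[Proposition 3.4]{Webb}, so $kG$ is a bimodule summand of $k\Omega\otimes_{k\calD}k\Psi$. Let $a$ be a bound for the dimensions of $k\Omega$ and $k\Psi$. A $kG$-module $L$ of dimension $\le d$ is a summand of $k\Omega\otimes_{k\calD}L'$, where $L'=k\Psi\otimes_{kG}L$ has dimension $\le ad$. There are at most $c^{ad}$ possibilities for $L'$. For each of them $k\Omega\otimes_{k\calD}L'$ has dimension $\le a^2d$, so has at most $2^{a^2d}$ summands up to isomorphism, by the Krull--Schmidt theorem. Thus $kG$ has at most exponential growth.

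On the other hand $kG\cong k[t_1,t_2,t_3]/(t_1^3,t_2^3,t_3^3)$. Given $A,B\in\Mat_d(k)$, let $t_1,t_2,t_3$ act on $k^d\oplus k^d$ by sending the first summand to the second through $1,A,B$, and the second summand to zero. The second summand is the radical, and the maps induced by an isomorphism on the top and on the radical agree, since it commutes with $t_1$. Two of these modules are thus isomorphic only if the pairs $(A,B)$ are simultaneously conjugate. This gives at least $|k|^{2d^2}/|GL_d(k)|\ge|k|^{d^2}$ isomorphism types in dimension $2d$, a contradiction.

The last assertion now follows from Lemma~\ref{small-lemma}.
\end{proof}

A generator over $R$ is also a generator over each residue field of $R$. Hence no category as in Theorem~\ref{sharp-theorem} is a generator, whatever $R$ may be.

\section{Quivers and posets}

For a finite quiver $Q$ without oriented cycles we write $FQ$ for its free category. We first find a poset that is a generator. Let $\calS$ be the free category on the star with center $c$, three arrows $z_i\to c$ for $i=1,2,3$, and two arrows $c\to w_1$ and $c\to w_2$.

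\begin{proposition}\label{star-proposition}
The category $\calK$ is a retract of $\calS$. Hence so is every finite category.
\end{proposition}

\begin{proof}
Consider the right $\calK$-sets $X=\Hom(-,x)$ and $Y=\Hom(-,y)$, and the left $\calK$-sets $X'=\Hom(x,-)$ and $Y'=\Hom(y,-)$. We define a $(\calS,\calK)$-biset by
$$
\Psi(z_i)=X,\quad\Psi(c)=X\times\{1,2,3\},\quad\Psi(w_1)=X,\quad\Psi(w_2)=Y.
$$
The arrow from $z_i$ sends $u$ to $(u,i)$, and the arrows to $w_1$ and $w_2$ send $(u,i)$ to $u$ and $\alpha_iu$. We define a $(\calK,\calS)$-biset by
$$
\Omega(z_i)=X',\quad\Omega(c)=X'\sqcup Y',\quad\Omega(w_1)=X',\quad\Omega(w_2)=Y'.
$$
The maps into $\Omega(c)$ are the inclusions. The map $\Omega(c)\to\Omega(z_i)$ is the identity on $X'$ and is $v\mapsto v\alpha_i$ on $Y'$.

In $\Omega\circ\Psi$ the two arrows leaving $c$ identify each pair over $c$ with exactly one pair over $w_1$ or $w_2$. The relations from $z_i\to c$ that involve $X'\subseteq\Omega(c)$ then identify the pairs over $z_i$ with those over $w_1$. The relations that remain say that $(v\alpha_i,u)\in X'\times X$ is equivalent to $(v,\alpha_iu)\in Y'\times Y$, for $v\in Y'$ and $u\in X$. This is the definition of $1_\calK\circ1_\calK$, so $\Omega\circ\Psi\cong1_\calK$.
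\end{proof}

The next two lemmas allow us to locate this star in other quivers.

\begin{lemma}\label{contraction-lemma}
If $T'$ is obtained from a finite oriented tree $T$ by contracting an arrow, then $FT'$ is a retract of $FT$.
\end{lemma}

\begin{proof}
Restrict $1_{FT'}$ along the contraction functor $FT\to FT'$, once on the right and once on the left, and compose the two bisets over $FT$. The relation from the contracted arrow identifies the pairs over its two ends. The other relations are those that define $1_{FT'}\circ1_{FT'}$.
\end{proof}

\begin{lemma}\label{covering-lemma}
Let $Q$ be a finite connected quiver without oriented cycles, and let $T$ be a finite subtree of its universal cover $\tilde Q$. Then $FQ$ dominates $FT$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $T$, the case of one vertex being Lemma~\ref{basic-lemma}(1). Let $p:\tilde Q\to Q$ be the covering. The fundamental group $\pi$ of $Q$ is free and acts freely on the tree $\tilde Q$. The $(FT,FT)$-biset $(v,u)\mapsto\Hom_{FQ}(pu,pv)$ factors through $FQ$. By unique lifting of paths it is the disjoint union of the bisets
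$$
\Theta_g:(v,u)\mapsto\{\hbox{directed paths in $\tilde Q$ from $u$ to $gv$}\},\qquad g\in\pi,
$$
of which only finitely many are non-empty. Also $\Theta_1=1_{FT}$.

Let $g\ne1$. Then $gT\ne T$, since otherwise a non-identity power of $g$ would fix a vertex. Let $T_g$ be $T\cap gT$ if this is non-empty, and let it be the vertex of $T$ nearest to $gT$ otherwise. This is a subtree smaller than $T$, and every path from $T$ to $gT$ meets it.

Compose the biset of directed paths from $T_g$ to $gT$ with the biset of directed paths from $T$ to $T_g$. At $(v,u)$ the result is empty if there is no directed path from $u$ to $gv$. If there is one, it is unique, and there is one pair over each of its vertices in $T_g$. These vertices form a non-empty subpath, so the pairs make up a single class. Thus $\Theta_g$ factors through $FT_g$. We finish by induction and Lemma~\ref{basic-lemma}(2).
\end{proof}

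\begin{theorem}\label{quiver-theorem}
Let $Q$ be a finite connected quiver without oriented cycles, whose underlying graph is not a tree. Then $FQ$ is a generator if and only if the underlying graph is not a cycle.
\end{theorem}

In the language of linear representations, the condition is that $Q$ be wild. We will see in Example~\ref{tree-example} that this criterion fails for trees.

\begin{proof}
If the graph is a cycle, the path algebra of $Q$ is a string algebra, and $FQ$ is not a generator by Theorem~\ref{sharp-theorem}.

Otherwise the graph contains a cycle $Z$ and an arrow $\gamma$, not in $Z$, with an end $q$ on $Z$. Replacing $Q$ by its opposite if necessary, we may assume that $\gamma$ points towards $q$. The cycle lifts to a line in $\tilde Q$, infinite in both directions. At each lift of $q$ on the line there is a lift of $\gamma$, not on the line, that points towards it.

Because $Z$ is not an oriented cycle, arrows of both directions occur infinitely often towards both ends of the line. We may thus choose a segment whose first and last arrows point outwards, and which has three lifts of $q$ among its interior vertices. Let $T$ be this segment together with the three lifts of $\gamma$. Contracting all arrows of the segment other than the first and last turns $FT$ into $\calS$. The result follows from Lemmas~\ref{covering-lemma} and \ref{contraction-lemma} and Proposition~\ref{star-proposition}.
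\end{proof}

\begin{corollary}\label{poset-corollary}
Each of the following posets is a generator, so that every simple biset functor is non-zero on it.
\begin{enumerate}
\item The Boolean lattice of subsets of a set with at least four elements.
\item Any connected poset $\calP$ whose nerve has a non-cyclic fundamental group.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{basic-lemma} it is enough to find a full subcategory that is a generator. In (1) we take the subsets of size 1 or 2. They form the free category on a subdivided complete graph with at least four vertices, and Theorem~\ref{quiver-theorem} applies.

In (2) we take the minimal and maximal elements of $\calP$, which form the free category on a quiver $Q$. A zigzag in $\calP$ between two minimal elements is homotopic to one in $Q$, obtained by raising each peak to a maximal element and lowering each valley to a minimal one. Thus $Q$ is connected and its fundamental group maps onto that of $\calP$. It follows that $Q$ is neither a tree nor a cycle.
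\end{proof}

\section{Generating the endomorphism ring}

Bisets for groups are generated by five kinds of elementary biset, but these do not suffice for categories \cite[Section 4]{Webb}. We show that, once we pass to $E$, finitely many operations do suffice. The idea is to construct an arbitrary $\calK$-set one point at a time, keeping the points at $y$ in a list along which some pointers can be moved.

We describe bisets by their effect on category sets. Suppose that a functor $T$ from $\calC$-sets to $\calD$-sets preserves finite colimits. Then $T$ is isomorphic to composition with the biset $c\mapsto T(\Hom_\calC(c,-))$, because the two functors agree on representable sets, and every $\calC$-set is a finite colimit of these. This applies whenever the values of $T(W)$ are formed naturally from the values of $W$ by disjoint unions and pushouts.

Let $\calW$ be the free category on the quiver with vertices $o,l,x,y$ and arrows
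$$
p_0,p_1,p_2,p_3:o\to l,\qquad a,b:l\to y,\qquad\alpha_1,\alpha_2,\alpha_3:x\to y.
$$
It has $\calK$ as a full subcategory, and we write $\Res:\calW\to\calK$ for the biset that restricts $\calW$-sets to $\calK$.

\begin{lemma}\label{machine-lemma}
There are a $\calW$-set $W_0$ and five $(\calW,\calW)$-bisets so that every non-empty $\calK$-set is isomorphic to $\Res\circ w\circ W_0$ for some word $w$ in these five bisets.
\end{lemma}

\begin{proof}
Let $X$ be a $\calK$-set with $X(y)=\{1,\ldots,n\}$, and let $\mathbf i=(i_1,i_2,i_3)$ be a triple of elements of $X(y)$. We extend $X$ to a $\calW$-set $W(X,\mathbf i)$ with values $\{*\}$ at $o$ and $\{1,\ldots,n\}$ at $l$, by putting
$$
a(j)=j,\quad b(j)=\max(j-1,1),\quad p_0(*)=n,\quad p_h(*)=i_h\ \ (h=1,2,3).
$$
Let $W_0$ be the $\calW$-set of this form with $n=1$ and $X(x)=\emptyset$. We now define five functors on arbitrary $\calW$-sets $W$. Values and maps that are not mentioned stay as they were.

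The functor $T_y$ replaces $W(l)$ by $W(l)\sqcup W(o)$ and $W(y)$ by $W(y)\sqcup W(o)$. On the new summand at $l$, the map $a$ is the identity onto the new summand at $y$, and $b$ is the old map $ap_0$. All four maps $p_h$ become the inclusion of the new summand at $l$. The effect on $W(X,\mathbf i)$ is to add a point $n+1$ to $X(y)$ and to replace $\mathbf i$ by $(n+1,n+1,n+1)$.

The functor $T_x$ replaces $W(x)$ by $W(x)\sqcup W(o)$, with $\alpha_h$ acting on the new summand as the old map $ap_h$. It also replaces each of $p_1,p_2,p_3$ by $p_0$. The effect on $W(X,\mathbf i)$ is to add a point to $X(x)$ with images $i_1,i_2,i_3$, and to replace $\mathbf i$ by $(n,n,n)$.

For $h=1,2,3$ the functor $T_h$ is defined using the pushout $Y$ of the two maps $a,b:W(l)\to W(y)$. This comes with maps $f,g:W(y)\to Y$ satisfying $fa=gb$. The new values at $l$ and $y$ are $W(y)$ and $Y$, and the new maps are
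$$
a'=g,\quad b'=f,\quad\alpha_i'=g\alpha_i,\quad p_h'=bp_h,\quad p_j'=ap_j\ \ (j\ne h).
$$
When $a$ is the identity, $g$ is a bijection and $f=gb$. Identifying $Y$ with $W(y)$ by means of $g$, we see that the only effect of $T_h$ on $W(X,\mathbf i)$ is to replace $i_h$ by $\max(i_h-1,1)$.

All five functors are given by bisets. To construct a non-empty $\calK$-set $X$, apply $T_y$ to $W_0$ until the value at $y$ has the right size. Then, for each point of $X(x)$ in turn, use $T_1,T_2,T_3$ to move the pointers to its three images, and apply $T_x$.
\end{proof}

\begin{theorem}\label{seven-theorem}
The $R$-algebra $E=\End_\BB(\calK)$ is generated by seven elements.
\end{theorem}

\begin{proof}
Put $\calD=\calK\times\calK^\op$. A $(\calK,\calK)$-biset $\Theta$ may be regarded as a $\calD$-set, and so as a morphism $\Theta^\sharp:\one\to\calD$. We recover it as $\Theta=\varepsilon\circ(\Theta^\sharp\times1_\calK)$, where $\varepsilon:\calD\times\calK\to\calK$ is the biset with values
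$$
\varepsilon(c,(c_1,c_2,c_3))=\Hom_\calK(c_1,c)\times\Hom_\calK(c_3,c_2).
$$
This is the duality of \cite[Theorem 9.2]{Webb}. It holds because forming the composite over each of $c_1,c_2,c_3$ amounts to composing with an identity biset.

By Theorem~\ref{retract-theorem} there is a morphism $\rho:\calK\to\calD$ with a right inverse, so every morphism $\one\to\calD$ is $\rho$ composed with a linear combination of $\calK$-sets. By Lemma~\ref{machine-lemma}, $\Theta^\sharp$ is a linear combination of morphisms $\rho\circ\Res\circ w\circ W_0$. Hence $E$ is spanned by the elements $\phi\circ(w\times1_\calK)\circ\psi$, where
$$
\psi=W_0\times1_\calK:\calK\to\calW\times\calK,\qquad
\phi=\varepsilon\circ((\rho\circ\Res)\times1_\calK):\calW\times\calK\to\calK.
$$
Using Theorem~\ref{retract-theorem} again, choose $\iota:\calW\times\calK\to\calK$ and $r:\calK\to\calW\times\calK$ with $r\iota=1$. Each of the spanning elements is a product of $\phi r$, $\iota\psi$ and the five elements $\iota(T\times1_\calK)r$, where $T\in\{T_x,T_y,T_1,T_2,T_3\}$.
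\end{proof}

\section{The extent of the classification problem}

We turn to the question of how complicated the simple $E$-modules are. By (S1) we can produce simple functors from the endomorphism ring of any category, and we use the poset $\calV_n$ with elements $z_1,\ldots,z_n,y$ and relations $z_i<y$. The indecomposable $\calV_n$-sets are the sets $X_v$, for $v\in\NN^n$, that have one point at $y$ and $v_i$ points at $z_i$. We call $v$ \textit{positive} if all $v_i>0$. Let $\MM_n$ be the multiplicative monoid of $n\times n$ matrices with entries in $\NN$ and non-zero determinant.

\begin{proposition}\label{matrix-quotient}
There is a surjective algebra homomorphism from $\End_\BB(\calV_n)$ to the monoid algebra $R\MM_n$.
\end{proposition}

\begin{proof}
We first compute the effect of bisets on $X_v$, always taking $v$ positive. Let $Y$ be an indecomposable right $\calV_n$-set. If $Y(y)=\emptyset$ then $Y$ is a single point at some $z_i$, and $Y\circ X_v$ has $v_i$ points. If $Y(y)\ne\emptyset$ then all the maps $Y(y)\to Y(z_i)$ are surjective, so every pair in $Y\circ X_v$ is equivalent to one over $y$. Two elements of $Y(y)$ with the same image in some $Y(z_i)$ give equivalent pairs, because $v_i>0$. Thus $Y\circ X_v$ is a single point.

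Now let $\Omega$ be an indecomposable $(\calV_n,\calV_n)$-biset. The right set $\Omega(y,-)$ is indecomposable, since a decomposition of it would pull back to one of $\Omega$. There are two cases.
\begin{itemize}
\item If $\Omega(y,y)\ne\emptyset$, the last paragraph shows that $\Omega\circ X_v\cong X_{Av+b}$, for a unique matrix $A$ and vector $b$ with entries in $\NN$.
\item If $\Omega(y,y)=\emptyset$ then $\Omega$ is concentrated in one column $\Omega(-,z_i)\cong X_w$, and $\Omega\circ X_v$ is the disjoint union of $v_i$ copies of $X_w$.
\end{itemize}
Call $\Omega$ \textit{regular} if it falls under the first case and $\det A\ne0$. Note that $Av+b$ is then positive. We define a linear map $\theta$ by $\theta(\Omega)=A\in\MM_n$ if $\Omega$ is regular and $\theta(\Omega)=0$ otherwise. It sends the identity to the identity. It is surjective, since for any $A$ there is a biset with a single point at each $(y,q)$, with $A_{ji}$ points at $(z_j,z_i)$, and empty at each $(z_j,y)$.

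It remains to show that $\theta(\Omega\circ\Psi)=\theta(\Omega)\theta(\Psi)$ for indecomposable $\Omega$ and $\Psi$. If both are regular, with data $(A',b')$ and $(A,b)$, then $\Omega\circ\Psi\circ X_v\cong X_{A'Av+A'b+b'}$ for all positive $v$. This is indecomposable, so $\Omega\circ\Psi$ is indecomposable and regular, with matrix $A'A$.

For the other cases, write $\Sigma(\Theta,v)$ for the set of isomorphism types of indecomposable summands of $\Theta\circ X_v$. It has one element if $\Theta$ is indecomposable. Call $\Theta$ \textit{degenerate} if there is a non-zero $u\in\QQ^n$ so that $\Sigma(\Theta,v)=\Sigma(\Theta,v')$ for all positive $v,v'$ with $v-v'\in\QQ u$. An indecomposable biset that is not regular is degenerate. If $\Psi$ is degenerate then so is $\Omega\circ\Psi$, because $\Sigma(\Psi,v)$ determines $\Sigma(\Omega\circ\Psi,v)$. If $\Psi$ is regular with matrix $A$, and $\Omega$ is degenerate with vector $u$, then $\Omega\circ\Psi$ is degenerate with vector $A^{-1}u$.

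Finally, a degenerate biset $\Theta$ has no regular summand. For if $\Theta$ has $m$ indecomposable summands, choose $m+1$ positive integer vectors on a line parallel to $u$. They all give the same set $\Sigma(\Theta,v)$, which has at most $m$ elements, whereas a regular summand would contribute $m+1$ different ones. Thus $\theta(\Omega\circ\Psi)=0$ unless both factors are regular.
\end{proof}

The next lemma is a form of the well-known fact that large matrix rings over a finitely generated algebra need only two generators.

\begin{lemma}\label{two-generator-lemma}
Let $\Lambda$ be an $R$-algebra generated by $\lambda_1,\ldots,\lambda_r$, and put $m=2r+3$. Then $\Mat_m(\Lambda)$ is generated by two matrices $P,N$ with $P^m=1$ and $N^m=0$.
\end{lemma}

\begin{proof}
Let $P$ be the cyclic permutation matrix, let
$$
D=\diag(1,\lambda_1,\ldots,\lambda_r,1,0,\ldots,0),
$$
and put $N=DP$. Each entry of $N^m$ is zero or a product of all the diagonal entries of $D$, so $N^m=0$. The subalgebra generated by $P$ and $N$ contains $D$ and its cyclic shifts. The product of $D$ with its shift by $r+1$ places is a diagonal matrix unit. From this and $P$ we obtain all the matrix units, and then from $D$ we obtain the $\lambda_i$.
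\end{proof}

\begin{theorem}\label{wild-theorem}
\begin{enumerate}
\item The category of biset functors is equivalent to the category of modules for a quotient of the free algebra $R\langle s,t\rangle$.
\item For every finitely generated $R$-algebra $\Lambda$, some matrix algebra over $\Lambda$ is a quotient of $\End_\BB(\calV_2)$.
\item The isomorphism types of simple biset functors embed in those of simple $R\langle s,t\rangle$-modules. The isomorphism types of simple modules for any finitely generated algebra, and in particular for $R\langle s,t\rangle$, embed in those of simple biset functors.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{seven-theorem} and Lemma~\ref{two-generator-lemma} a matrix algebra over $E$ has two generators. Now apply Theorem~\ref{main-theorem} and Morita equivalence.

(2) The matrices with $|\det|>1$ span an ideal of $R\MM_2$. The quotient is the algebra of the monoid $\MM$ of matrices over $\NN$ with determinant $\pm1$. Put
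$$
L=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
$$
By the Euclidean algorithm, the elements of $\MM$ of determinant 1 form a free monoid on $L$ and $JLJ$. It follows that $\MM$ has the monoid presentation $\langle L,J\mid J^2=1\rangle$. With $P,N$ as in Lemma~\ref{two-generator-lemma}, we may thus define a homomorphism $R\MM\to\Mat_2(\Mat_m(\Lambda))$ by
$$
L\mapsto\begin{bmatrix}P&0\\0&N\end{bmatrix},\qquad J\mapsto\begin{bmatrix}0&1\\1&0\end{bmatrix}.
$$
It sends $L^m$ to $\diag(1,0)$, so its image contains the four block matrix units. Since $P$ and $N$ generate $\Mat_m(\Lambda)$, it is surjective. We compose it with the map of Proposition~\ref{matrix-quotient}.

(3) The first statement follows from (1), and the second from (2) and (S1).
\end{proof}

\begin{example}
When $R$ is a field there are exactly $|R|^{\aleph_0}$ simple biset functors, whereas only countably many are non-zero on groups. The upper bound holds because a simple $R\langle s,t\rangle$-module has countable dimension. For the lower bound, $R\MM_1$ is a polynomial ring with one variable for each prime number, and it has $|R|^{\aleph_0}$ modules of dimension 1. The corresponding functors are all non-zero on the two-element chain $\calV_1$.
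\end{example}

\begin{example}\label{tree-example}
No $\calV_n$ is a generator. We may assume that $R$ is a field. The trivial module for $R\MM_n$ gives a simple functor $S$ with $\dim S(\calV_n)=1$. If $\calV_n$ dominated $\calK$ then $S(\calK)$ would have finite dimension, contrary to Theorem~\ref{main-theorem}(4). Now $\calV_5$ and the generator $\calS$ come from two orientations of the same wild tree. Thus the orientation of a tree matters for biset functors, although it does not affect the linear representation type.
\end{example}

\section{Representable bisets}

A category set is called representable in \cite[Section 5]{Webb} if it is a disjoint union of representable functors. The bisets representable on the left, on the right, or on both sides define subcategories $\BB^{1,\all}$, $\BB^{\all,1}$ and $\BB^{1,1}$ of $\BB$, and (S1) and (S2) hold in each. We show that in these subcategories a simple functor coming from a group can be seen only where there are automorphisms.

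\begin{proposition}
Let $S$ be a simple functor on one of $\BB^{1,\all}$, $\BB^{\all,1}$, $\BB^{1,1}$ that is non-zero on a group $G$ and on a category $\calC$. Then $S$ is non-zero on a subgroup of $\Aut_\calC(c)$ for some object $c$ of $\calC$.
\end{proposition}

\begin{proof}
Suppose first that the bisets are representable on the left. By (S2) there is an indecomposable $(\calC,G)$-biset $\Psi$ with $S(\Psi)\ne0$. The group $G$ permutes transitively the indecomposable summands of $\Psi$ as a $\calC$-set. Let $\Psi_1\cong\Hom_\calC(c,-)$ be one of them, let $G_1$ be its stabilizer, and let $G_0$ be the kernel of the action of $G_1$ on $\Psi_1$. By Yoneda's lemma $H=G_1/G_0$ embeds in $\Aut_\calC(c)$.

We have $\Psi\cong\Psi_1\circ(G_0\backslash G)$, which is a factorization through $H$ by bisets representable on the left. If $\Psi$ is also representable on the right, then $G$ acts freely, so $G_0=1$ and both factors are representable on both sides. In either case $S(\Psi)$ factors through $S(H)$, which is therefore not zero.

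For $\BB^{\all,1}$ we start instead from an indecomposable $(G,\calC)$-biset on which $S$ is not zero, and exchange left and right.
\end{proof}

\begin{corollary}
Let $R$ be a field. In each of $\BB^{1,\all}$, $\BB^{\all,1}$ and $\BB^{1,1}$ the following hold.
\begin{enumerate}
\item The only simple functor that is non-zero both on a group and on a poset is $S_{1,R}$.
\item For any finite set of categories there is a simple functor that vanishes on all of them.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The automorphism groups in a poset are trivial, and $S_{1,R}$ is the only simple functor that is non-zero on $\one$.

(2) Take a group $G$ larger than the automorphism group of every object of the given categories. In each of the three settings there is a simple functor $S_{G,R}$ that is non-zero on $G$ and vanishes on smaller groups \cite{Bou1}.
\end{proof}

Part (1) should be compared with Corollary~\ref{poset-corollary}, and together they answer the question about groups and posets in all four biset categories. Similarly, the Boolean lattices in $\BB^{1,1}$ detect a family of simple functors that matches the simple correspondence functors \cite[Corollary 8.16]{Webb}, while in $\BB$ a single Boolean lattice detects every simple functor.

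\begin{example}
Retracts give useful information in these subcategories as well. Let $\calA_2$ be the two-element chain. The composites $\Hom(-,v)\circ\Hom(u,-)=\Hom(u,v)$, for $u,v\in\calA_2$, form a unitriangular matrix of endomorphisms of $\one$. Hence $\one\sqcup\one$ is a retract of $\calA_2$ in $\BB^{1,1}$, and $F(\one)^2$ is a direct summand of $F(\calA_2)$ for every functor $F$ on any of the four biset categories. Since $H_0(\one;R)\cong H_0(\calA_2;R)\cong R$, ordinary homology in degree zero cannot be such a functor. The assertion of \cite[Theorem 6.7]{Webb} that it is one therefore needs a further restriction on the bisets. Nothing in the present paper depends on that theorem.
\end{example}

\end{document}
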